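\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the Continuity Criterion for the Probabilistic Bisimilarity Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Continuity Criterion}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Markov processes}
\keywords{labelled Markov chain, probabilistic bisimilarity distance, continuity, fixed point}

\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\reach}[1]{\rho_\Delta^{#1}}
\newcommand{\why}[1]{\qquad [\mbox{#1}]}

\begin{document}
\maketitle

\begin{abstract}
An arbitrarily small change to the transition probabilities of a labelled Markov chain can make the probabilistic bisimilarity distance of two states jump.
Fatmi, Kiefer, Parker and van Breugel recently determined when this happens: the distance is continuous exactly when some policy makes the two states meet with probability one minus their distance.
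In this paper, we give a short, self-contained proof of their theorem.
It works with the function whose least fixed point is the distance, and needs no analysis of communication classes, matrix inverses or the structure of perturbed optimal couplings.
The key step is a single inequality at the pair of states where a suitable function is maximal.
The same argument determines the size of the largest jump up to a factor of two.
\end{abstract}

\section{Introduction}

\emph{Probabilistic bisimilarity}, due to Larsen and Skou~\cite{LS89}, identifies the states of a labelled Markov chain that behave in the same way.
Desharnais et al.~\cite{DGJP99} refined it to the \emph{probabilistic bisimilarity distance}, which gives two states $s$ and $t$ a value $\delta_\tau(s,t) \in [0,1]$ depending on the transition probabilities~$\tau$.
One would like a good estimate of $\tau$ to yield a good estimate of the distance.
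Jaeger et al.~\cite{JMLM14} showed that it need not.

\begin{example}
\label{example:intro}
The following is a variant of an example in~\cite{FKPB25,JMLM14}.
Take three absorbing states $u$, $v$ and $w$, where $u$ and $v$ share a label and $w$ has another.
The distance of $u$ and $v$ is $0$.
Now let $u$ and $v$ move to $w$ with probabilities $p$ and $q$, where $p > q$, and stay put otherwise.
Their distance $x$ then satisfies $x = (p-q) + (1-p)x$, so $x = 1 - q/p$.
For $p = \varepsilon$ and $q = \varepsilon^2$, it tends to $1$ as the perturbation vanishes.\lipicsEnd
\end{example}

Fatmi, Kiefer, Parker and van Breugel explained such jumps in terms of \emph{policies}, which run two copies of the chain jointly.
In~\cite{FKPB25} they proved that the distance of $s$ and $t$ is continuous if some policy makes the copies started in $s$ and $t$ meet almost surely.
In~\cite{FKPB26} they settled the general case: the distance is continuous at $\tau$ if and only if some policy makes the copies meet with probability $1 - \delta_\tau(s,t)$.

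Their proof, the only one that we know of, follows policies through a perturbation.
Sufficiency is shown by induction over the communication classes of a policy, inverting a matrix for each transient class, and relies on several results of~\cite{FKPB25}.
For necessity, they extract optimal vertex policies of perturbed chains with common support graphs, and show by induction on forests that these depend affinely on the perturbation.
They then bound the distance on the closed classes of the limit policy and propagate the bound along paths.

In this paper, we prove the same theorem without considering a policy of any perturbed chain.
The distance $\delta_\tau$ is the least fixed point of a monotone concave function $\Delta_\tau$.
Let $\gamma_\tau$ be the least probability, over all policies, that the two copies never meet.
The theorem says that continuity holds at precisely those pairs where $\delta_\tau$ and $\gamma_\tau$ agree.
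We derive it from three facts.
\begin{enumerate}
\item Every limit of perturbed distances is a fixed point of $\Delta_\tau$ that vanishes on the diagonal, and $\gamma_\tau$ is the greatest such fixed point.
\item One of these limits is at least $\gamma_\tau/2$.
\item By concavity, that limit is in fact at least $(\delta_\tau + \gamma_\tau)/2$.
\end{enumerate}
The first gives sufficiency and the other two give necessity.
They also place the largest jump between $(\gamma_\tau - \delta_\tau)/2$ and $\gamma_\tau - \delta_\tau$.
Bounding the jump was left as future work in~\cite{FKPB26}.

Several ingredients are borrowed.
Our perturbation adapts that of~\cite{FKPB26}, which moves mass $i\varepsilon$ from one label to another at the $i$-th state; we move mass $\varepsilon^i$.
That paper also considers an extremal pair within a closed class, and passes to the limit in the fixed point equations of policies.
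Treating couplings as the actions of a Markov decision process is well established~\cite{CBW12,M20}, and \cref{proposition:policies} is the standard theory of maximal reachability~\cite[Section~10.6]{BK08} for that process.
Our use of concavity is in the spirit of Krasnosel'skii's uniqueness arguments for concave operators~\cite{K64}.
What we add is the comparison of the perturbed distance with $\gamma_\tau$ on all pairs at once (\cref{lemma:perturbation}), and the observation that concavity makes this crude comparison sufficient.
In related work, Baldan et al.~\cite{BGKPW25} compute least fixed points of functions that are known only approximately, and Fatmi, Kiefer, Main and Parker~\cite{FKMP26} study exact equivalence under perturbations that add no transitions.

\Cref{section:preliminaries} fixes notation.
\Cref{section:distance} defines the distance and treats its limits, and \cref{section:robust} introduces $\gamma_\tau$.
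The theorem is proved in \cref{section:continuity}.
\Cref{section:deciding} recovers polynomial time decidability, and \cref{section:conclusion} concludes.
All proofs are given in full, and none uses a result of~\cite{FKPB25,FKPB26}.

\section{Preliminaries}
\label{section:preliminaries}

We mostly keep the notation of~\cite{FKPB26}.
For a finite set $X$, let $\Dist(X)$ be the set of probability distributions on $X$.
The \emph{total variation distance} of $\mu, \nu \in \Dist(X)$ is
\[
\tv(\mu,\nu) = \sum_{x \in X} (\mu(x) - \nu(x))^+ = \sum_{x \in X} (\nu(x) - \mu(x))^+,
\]
where $r^+ = \max\{r,0\}$.
A \emph{coupling} of $\mu$ and $\nu$ is a distribution on $X \times X$ with first marginal $\mu$ and second marginal $\nu$.
The couplings form a nonempty polytope $\Omega(\mu,\nu)$, so a linear function on $\Omega(\mu,\nu)$ attains its extrema at some of the finitely many vertices.
We write $\omega \cdot d$ for the expectation of a function $d$ under a distribution $\omega$.

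A \emph{labelled Markov chain} $\langle S, L, \tau, \ell \rangle$ has finite sets $S$ of states and $L$ of labels, a transition function $\tau : S \to \Dist(S)$ and a labelling $\ell : S \to L$.
One such chain is fixed throughout, and $\sigma$ ranges over all transition functions on $S$.
Convergence of transition functions is entrywise.
As in~\cite{FKPB26}, at least two different labels are assumed to occur; otherwise all distances are $0$ for every $\sigma$.
We put
\[
S^2_\Delta = \{\, (s,s) \mid s \in S \,\}
\qquad \mbox{and} \qquad
S^2_1 = \{\, (s,t) \in S \times S \mid \ell(s) \neq \ell(t) \,\}.
\]

Functions are ordered pointwise and $\|\cdot\|$ is the maximum norm.
The set $[0,1]^{S \times S}$ is compact and is a complete lattice.
By the Knaster--Tarski theorem~\cite{T55}, a monotone function $F$ from this lattice to itself has a least fixed point, which lies below every $d$ with $F(d) \leq d$.

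\section{Probabilistic Bisimilarity Distance}
\label{section:distance}

\begin{definition}
The function $\Delta_\sigma : [0,1]^{S \times S} \to [0,1]^{S \times S}$ is given by
\[
\Delta_\sigma(d)(s,t) =
\begin{cases}
1 & \mbox{if $(s,t) \in S^2_1$}\\
\displaystyle \min_{\omega \in \Omega(\sigma(s),\sigma(t))} \omega \cdot d & \mbox{otherwise.}
\end{cases}
\]
Its least fixed point $\delta_\sigma$ is the \emph{bisimilarity distance}.
The function $\delta_{\_}(s,t)$ is \emph{continuous at $\tau$} if $\delta_{\tau_n}(s,t) \to \delta_\tau(s,t)$ whenever $\tau_n \to \tau$.
\end{definition}

Each coordinate of $\Delta_\sigma$ is a constant or a minimum of expectations.
Hence $\Delta_\sigma$ is monotone and concave, and $\|\Delta_\sigma(d) - \Delta_\sigma(e)\| \leq \|d - e\|$.

Call $d \in [0,1]^{S \times S}$ \emph{reflexive} if it vanishes on $S^2_\Delta$.
Since $\sigma(s)$ has a coupling with itself that is supported on $S^2_\Delta$, the function $\Delta_\sigma$ preserves reflexivity.
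In particular, the function $d$ that is $0$ on $S^2_\Delta$ and $1$ elsewhere satisfies $\Delta_\sigma(d) \leq d$.
Thus $\delta_\sigma \leq d$, that is, $\delta_\sigma$ is reflexive.

Unlike its least fixed point, $\Delta_\sigma$ always depends continuously on $\sigma$.
The proof uses the usual maximal coupling~\cite{L92}; a similar estimate for policies appears in~\cite{FKPB25}.

\begin{proposition}
\label{proposition:lipschitz}
For all $\sigma : S \to \Dist(S)$, $d \in [0,1]^{S \times S}$ and $s, t \in S$,
\[
|\Delta_\tau(d)(s,t) - \Delta_\sigma(d)(s,t)| \leq \tv(\sigma(s),\tau(s)) + \tv(\sigma(t),\tau(t)).
\]
\end{proposition}
\begin{proof}
We may assume that $(s,t) \notin S^2_1$.
Draw $(X,Y)$ from a coupling that attains $\Delta_\sigma(d)(s,t)$.
Set $X' = X$ with probability $\min\{1, \tau(s)(X)/\sigma(s)(X)\}$, and otherwise draw $X'$ with probabilities proportional to $(\tau(s) - \sigma(s))^+$.
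The second case has probability $\tv(\sigma(s),\tau(s))$, so $X'$ has distribution $\min\{\sigma(s),\tau(s)\} + (\tau(s) - \sigma(s))^+ = \tau(s)$.
Obtain $Y'$ with distribution $\tau(t)$ from $Y$ in the same way.
Then
\[
\Delta_\tau(d)(s,t) \leq \mathbb{E}\, d(X',Y') \leq \Delta_\sigma(d)(s,t) + \Pr(X' \neq X) + \Pr(Y' \neq Y).
\]
This is one half of the claim, and exchanging $\sigma$ and $\tau$ gives the other.
\end{proof}

\begin{corollary}
\label{corollary:limits}
If $\tau_n \to \tau$ and $\delta_{\tau_n} \to d$, then $d$ is a reflexive fixed point of $\Delta_\tau$.
\end{corollary}
\begin{proof}
Each $\delta_{\tau_n}$ is reflexive, and hence so is $d$.
Since $\delta_{\tau_n} = \Delta_{\tau_n}(\delta_{\tau_n})$, \cref{proposition:lipschitz} gives $\|\Delta_\tau(\delta_{\tau_n}) - \delta_{\tau_n}\| \to 0$.
As $\Delta_\tau$ is continuous, $\Delta_\tau(d) = d$.
\end{proof}

\section{Robust Probabilistic Bisimilarity}
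\label{section:robust}

We next identify the greatest reflexive fixed point of $\Delta_\tau$.
It is a quantitative version of robust bisimilarity.

\begin{definition}[\cite{FKPB25}]
A \emph{policy} is a function $P : S \times S \to \Dist(S \times S)$ such that $P(s,t)$ is concentrated on $(s,t)$ if $(s,t) \in S^2_1$, and $P(s,t) \in \Omega(\tau(s),\tau(t))$ otherwise.
Let $\Pol$ be the set of policies, and let $\reach{P}(s,t)$ be the probability that the Markov chain $\langle S \times S, P \rangle$, started in $(s,t)$, visits $S^2_\Delta$.
States $s$ and $t$ are \emph{robustly bisimilar}, written $s \simeq t$, if $\reach{P}(s,t) = 1$ for some $P \in \Pol$.
\end{definition}

\begin{proposition}
\label{proposition:policies}
\begin{enumerate}[a.]
\item If $d$ is reflexive and $d \leq \Delta_\tau(d)$, then $\reach{P} \leq 1 - d$ for all $P \in \Pol$.
\item There exists $Q \in \Pol$ such that $1 - \reach{Q}$ is a reflexive fixed point of $\Delta_\tau$.
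\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}[a.]
\item
Every pair $x$ satisfies $d(x) \leq P(x) \cdot d$, with equality if $x \in S^2_1$.
Let $r_k(x)$ be the probability of visiting $S^2_\Delta$ from $x$ within $k$ steps.
On $S^2_\Delta$ we have $r_k = 1 = 1 - d$, and so $r_0 \leq 1 - d$.
If $r_k \leq 1 - d$ and $x \notin S^2_\Delta$, then
\[
r_{k+1}(x) = P(x) \cdot r_k \leq 1 - P(x) \cdot d \leq 1 - d(x).
\]
By induction, $\reach{P} = \lim_k r_k \leq 1 - d$.

\item
Among the finitely many policies that use only vertex couplings, choose $Q$ to maximise $\sum_x \reach{Q}(x)$, and write $\rho = \reach{Q}$.
The function $1 - \rho$ is $0$ on $S^2_\Delta$ and $1$ on $S^2_1$, so it agrees with $\Delta_\tau(1-\rho)$ on these sets.
At any other pair $x = (s,t)$ we have $\rho(x) = Q(x) \cdot \rho$.
It therefore suffices to rule out a vertex $\omega$ of $\Omega(\tau(s),\tau(t))$ with $\omega \cdot \rho > \rho(x)$.

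Given such a vertex, replace $Q(x)$ by $\omega$, and let $\rho'$ be the new probability of visiting $S^2_\Delta$.
The two chains behave identically until they visit $x$.
Hence $\rho' - \rho = \eta h$, where $\eta = \rho'(x) - \rho(x)$ and $h(y)$ is the probability of visiting $x$ from $y$ without first visiting $S^2_\Delta$.
Now
\[
\eta = \omega \cdot \rho' - \rho(x) > \omega \cdot (\rho' - \rho) = \eta \, (\omega \cdot h).
\]
As $\omega \cdot h \leq 1$, this forces $\eta > 0$.
So $\rho' \geq \rho$ and $\rho'(x) > \rho(x)$, contrary to the choice of~$Q$. \qedhere
\end{enumerate}
\end{proof}

Fix such a policy $Q$ and put $\gamma_\tau = 1 - \reach{Q}$.
Part a with $d = \gamma_\tau$ shows that
\begin{equation}
\label{equation:gamma}
\gamma_\tau(s,t) = 1 - \max_{P \in \Pol} \reach{P}(s,t) \quad \mbox{for all $s, t \in S$.}
\end{equation}
Part a with $P = Q$, together with the definition of $\delta_\tau$, shows that
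\begin{equation}
\label{equation:sandwich}
\delta_\tau \leq d \leq \gamma_\tau \quad \mbox{for every reflexive fixed point $d$ of $\Delta_\tau$.}
\end{equation}

\section{Continuity}
\label{section:continuity}

This section proves the main theorem of~\cite{FKPB26}.

\begin{theorem}[{\cite[Section~5]{FKPB26}}]
\label{theorem:main}
For all $s, t \in S$, the following hold.
\begin{enumerate}[a.]
\item Every $P \in \Pol$ satisfies $\reach{P}(s,t) \leq 1 - \delta_\tau(s,t)$.
\item Some $P \in \Pol$ satisfies $\reach{P}(s,t) = 1 - \delta_\tau(s,t)$ if and only if $\delta_{\_}(s,t)$ is continuous at $\tau$.
\end{enumerate}
\end{theorem}

We need two lemmas.
In the first, as in \cref{example:intro}, every state is perturbed on a scale of its own.
This forces a label mismatch in every coupling of two distinct states, and the mismatch pays for the error term of \cref{proposition:lipschitz}.

\begin{lemma}
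\label{lemma:perturbation}
For every sufficiently small $\varepsilon > 0$ there exists $\tau_\varepsilon : S \to \Dist(S)$ such that $\tv(\tau_\varepsilon(s),\tau(s)) \leq \varepsilon$ for all $s \in S$ and $(1-\varepsilon)\,\gamma_\tau \leq 2\,\delta_{\tau_\varepsilon}$.
\end{lemma}
\begin{proof}
Write $S = \{s_1, \ldots, s_m\}$ and let $A$ be the set of states with label $\ell(s_1)$.
Both $A$ and $S \setminus A$ are nonempty.
Obtain $\tau_\varepsilon(s_i)$ from $\tau(s_i)$ by moving mass $\varepsilon^i$ from $A$ to $S \setminus A$ if $\tau(s_i)(A) > 0$, and from $S \setminus A$ to $A$ otherwise.
For all sufficiently small $\varepsilon \in (0,1)$ this is possible, $\tv(\tau_\varepsilon(s_i),\tau(s_i)) = \varepsilon^i$, and
\begin{equation}
\label{equation:gap}
|\tau_\varepsilon(s_i)(A) - \tau_\varepsilon(s_j)(A)| \geq |\varepsilon^i - \varepsilon^j| \quad \mbox{for all $i$ and $j$.}
\end{equation}
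Indeed, if $\tau(s_i)(A) = \tau(s_j)(A)$, then both masses move in the same direction and equality holds.
If not, then as $\varepsilon \to 0$ the left side has a positive limit and the right side tends to $0$.

Let $f = (1-\varepsilon)\,\gamma_\tau - 2\,\delta_{\tau_\varepsilon}$ attain its maximum $M$ at $(s_i,s_j)$, and suppose that $M > 0$.
Since $f = 0$ on $S^2_\Delta$ and $f = -(1+\varepsilon)$ on $S^2_1$, we have $i \neq j$ and $\ell(s_i) = \ell(s_j)$.
Choose $\omega \in \Omega(\tau_\varepsilon(s_i),\tau_\varepsilon(s_j))$ with $\delta_{\tau_\varepsilon}(s_i,s_j) = \omega \cdot \delta_{\tau_\varepsilon}$, and put $p = \omega(S^2_1)$ and $k = \min\{i,j\}$.
A pair with exactly one component in $A$ lies in $S^2_1$, so by~\eqref{equation:gap},
\begin{equation}
\label{equation:mismatch}
p \geq |\omega(A \times S) - \omega(S \times A)| \geq |\varepsilon^i - \varepsilon^j| \geq (1-\varepsilon)\,\varepsilon^k > 0.
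\end{equation}
Therefore,
\begin{align*}
M
& = (1-\varepsilon)\,\Delta_\tau(\gamma_\tau)(s_i,s_j) - 2\,\omega \cdot \delta_{\tau_\varepsilon}
&& \why{$\gamma_\tau$ is a fixed point}\\
& \leq (1-\varepsilon)\,(\omega \cdot \gamma_\tau + \varepsilon^i + \varepsilon^j) - 2\,\omega \cdot \delta_{\tau_\varepsilon}
&& \why{\cref{proposition:lipschitz}}\\
& \leq \omega \cdot f + (1+\varepsilon)\,p
&& \why{$\varepsilon^i + \varepsilon^j \leq (1+\varepsilon)\varepsilon^k$ and \eqref{equation:mismatch}}\\
& \leq (1-p)\,M.
&& \why{$f = -(1+\varepsilon)$ on $S^2_1$, $f \leq M$}
\end{align*}
As $p > 0$ and $M > 0$, this is impossible.
Hence $f \leq 0$.
\end{proof}

On its own, \cref{lemma:perturbation} exhibits a jump only at pairs where $\delta_\tau < \gamma_\tau/2$.
The second lemma extends this to all pairs where $\delta_\tau < \gamma_\tau$.

\begin{lemma}
\label{lemma:concave}
Let $d$ be a reflexive fixed point of $\Delta_\tau$ and let $0 < c < 1$.
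If $d \geq c\,\gamma_\tau$, then $d \geq c\,\gamma_\tau + (1-c)\,\delta_\tau$.
\end{lemma}
\begin{proof}
Define $e$ by $d = c\,\gamma_\tau + (1-c)\,e$.
The hypothesis and~\eqref{equation:sandwich} give $0 \leq e \leq \gamma_\tau \leq 1$.
By concavity,
\[
c\,\gamma_\tau + (1-c)\,e = \Delta_\tau(d) \geq c\,\gamma_\tau + (1-c)\,\Delta_\tau(e).
\]
Thus $\Delta_\tau(e) \leq e$, and so $\delta_\tau \leq e$ by the Knaster--Tarski theorem.
\end{proof}

\begin{proof}[Proof of \cref{theorem:main}]
\begin{enumerate}[a.]
\item Apply \cref{proposition:policies}a to $d = \delta_\tau$.
\item By part a and~\eqref{equation:gamma}, a policy as in the statement exists if and only if $\delta_\tau(s,t) = \gamma_\tau(s,t)$.

Suppose that $\delta_\tau(s,t) = \gamma_\tau(s,t)$, and let $\tau_n \to \tau$.
By \cref{corollary:limits} and~\eqref{equation:sandwich}, the limit $d$ of any convergent subsequence of $(\delta_{\tau_n})_n$ satisfies $d(s,t) = \delta_\tau(s,t)$.
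By compactness, $\delta_{\tau_n}(s,t) \to \delta_\tau(s,t)$.

Otherwise $\delta_\tau(s,t) < \gamma_\tau(s,t)$.
Take $\tau_\varepsilon$ from \cref{lemma:perturbation} and, by compactness, a sequence $\varepsilon_n \to 0$ along which $\delta_{\tau_{\varepsilon_n}}$ converges to some $d$.
Then $\tau_{\varepsilon_n} \to \tau$ and $d \geq \gamma_\tau/2$.
\Cref{corollary:limits} and \cref{lemma:concave} give $d \geq (\delta_\tau + \gamma_\tau)/2$.
Hence $d(s,t) > \delta_\tau(s,t)$, and $\delta_{\_}(s,t)$ is not continuous at $\tau$. \qedhere
\end{enumerate}
\end{proof}

The proof of the theorem is now complete, and the remaining results are consequences.
The first one bounds the jump.

\begin{corollary}
\label{corollary:jump}
For all $s, t \in S$,
\[
\frac{\delta_\tau(s,t) + \gamma_\tau(s,t)}{2} \leq \limsup_{\sigma \to \tau} \delta_\sigma(s,t) \leq \gamma_\tau(s,t).
\]
\end{corollary}
\begin{proof}
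The upper bound follows from compactness, \cref{corollary:limits} and~\eqref{equation:sandwich}.
The sequence $(\tau_{\varepsilon_n})_n$ above, which does not depend on $s$ and $t$, gives the lower bound.
\end{proof}

\begin{example}
In the unperturbed chain of \cref{example:intro}, the states $u$ and $v$ never meet.
So $\gamma_\tau(u,v) = 1$, and the upper bound is attained.\lipicsEnd
\end{example}

We also recover the two results of~\cite{FKPB26} on robust bisimilarity.
Write $\sim$ for probabilistic bisimilarity.
All we need to know about it is that $s \sim t$ exactly when $\delta_\tau(s,t) = 0$~\cite[Theorem~4.10]{DGJP04}.

\begin{corollary}[\cite{FKPB26}]
\begin{enumerate}[a.]
\item We have $s \simeq t$ exactly when $s \sim t$ and $\delta_{\_}(s,t)$ is continuous at $\tau$.
\item The relations $\sim$ and $\simeq$ are equal exactly when $\delta_{\_}(s,t)$ is continuous at $\tau$ for all $s, t \in S$.
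\end{enumerate}
\end{corollary}
\begin{proof}
By~\eqref{equation:gamma}, $s \simeq t$ means that $\gamma_\tau(s,t) = 0$, and continuity means that $\delta_\tau(s,t) = \gamma_\tau(s,t)$.
Since $0 \leq \delta_\tau \leq \gamma_\tau$, this gives part a, and shows that continuity at all pairs implies $\mathord{\sim} = \mathord{\simeq}$.
Conversely, if $\delta_\tau$ and $\gamma_\tau$ have the same zeros, then $\delta_\tau \geq c\,\gamma_\tau$ for some $c \in (0,1)$, as $S$ is finite.
\Cref{lemma:concave} with $d = \delta_\tau$ then yields $\delta_\tau \geq \gamma_\tau$.
\end{proof}

\section{Deciding Continuity}
\label{section:deciding}

The description of $\gamma_\tau$ as a greatest fixed point also gives the complexity bound of~\cite{FKPB26}.

\begin{theorem}[\cite{FKPB26}]
Given a labelled Markov chain with rational transition probabilities and states $s$ and $t$, it is decidable in polynomial time whether $\delta_{\_}(s,t)$ is continuous at $\tau$.
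\end{theorem}
\begin{proof}
We have to compare $\delta_\tau(s,t)$ with $\gamma_\tau(s,t)$.
Chen et al.~\cite{CBW12} showed that $\delta_\tau$ can be computed exactly in polynomial time by linear programming, and we do the same for $\gamma_\tau$.
By \cref{proposition:policies}, $\gamma_\tau$ is the greatest reflexive $d \in [0,1]^{S \times S}$ with $d \leq \Delta_\tau(d)$.
It is therefore the unique such $d$ that maximises $\sum_x d(x)$.
For $(u,v) \in S^2_1$, the constraint $d(u,v) \leq \Delta_\tau(d)(u,v)$ always holds.
For any other pair, by linear programming duality, it holds if and only if there are $a_{uv}, b_{uv} \in \mathbb{R}^S$ with
\[
d(u,v) \leq \tau(u) \cdot a_{uv} + \tau(v) \cdot b_{uv}
\quad \mbox{and} \quad
a_{uv}(y) + b_{uv}(z) \leq d(y,z) \mbox{ for all } y, z \in S.
\]
This is a linear program of polynomial size, so it can be solved in polynomial time~\cite{S86}.
\end{proof}

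\section{Conclusions and Future Work}
\label{section:conclusion}

The criterion of Fatmi, Kiefer, Parker and van Breugel says that the distance of two states is continuous exactly when all reflexive fixed points of $\Delta_\tau$ agree at that pair.
Seen this way, sufficiency is a compactness argument, and necessity follows from one maximum principle and concavity.

\Cref{corollary:jump} leaves a factor of two in the size of the largest jump.
We do not know whether its upper bound is always attained.
Moreover, the perturbation in \cref{lemma:perturbation} may add transitions, so our proof does not answer the question, raised in~\cite{FKPB26}, of continuity under perturbations that keep the underlying graph fixed.

\begin{thebibliography}{99}

\bibitem{BK08}
C.~Baier and J.-P.~Katoen.
\emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BGKPW25}
P.~Baldan, S.~Gurke, B.~K\"onig, T.~Padoan, and F.~Wittbold.
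Approximating fixpoints of approximated functions.
arXiv:2501.08950, 2025.

\bibitem{CBW12}
D.~Chen, F.~van Breugel, and J.~Worrell.
On the complexity of computing probabilistic bisimilarity.
In \emph{FoSSaCS}, LNCS 7213, pages 437--451, 2012.

\bibitem{DGJP99}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden.
Metrics for labeled Markov systems.
In \emph{CONCUR}, LNCS 1664, pages 258--273, 1999.

\bibitem{DGJP04}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden.
Metrics for labelled Markov processes.
\emph{Theoretical Computer Science}, 318(3):323--354, 2004.

\bibitem{FKMP26}
S.~Z.~Fatmi, S.~Kiefer, J.~C.~A.~Main, and D.~Parker.
Perturbation equivalence in labelled Markov chains.
arXiv:2609.13401, 2026.

\bibitem{FKPB25}
S.~Z.~Fatmi, S.~Kiefer, D.~Parker, and F.~van Breugel.
Robust probabilistic bisimilarity for labelled Markov chains.
In \emph{CAV}, 2025. Full version: arXiv:2505.15290.

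\bibitem{FKPB26}
S.~Z.~Fatmi, S.~Kiefer, D.~Parker, and F.~van Breugel.
On the continuity of the probabilistic bisimilarity distance.
In \emph{CONCUR}, LIPIcs 391, article 34, 2026. Full version: arXiv:2606.27209.

\bibitem{JMLM14}
M.~Jaeger, H.~Mao, K.~G.~Larsen, and R.~Mardare.
Continuity properties of distances for Markov processes.
In \emph{QEST}, LNCS 8657, pages 297--312, 2014.

\bibitem{K64}
M.~A.~Krasnosel'skii.
\emph{Positive Solutions of Operator Equations}. Noordhoff, 1964.

\bibitem{LS89}
K.~G.~Larsen and A.~Skou.
Bisimulation through probabilistic testing.
In \emph{POPL}, pages 344--352, 1989.

\bibitem{L92}
T.~Lindvall.
\emph{Lectures on the Coupling Method}. Wiley, 1992.

\bibitem{M20}
V.~Moulos.
Bicausal optimal transport for Markov chains via dynamic programming.
arXiv:2010.06831, 2020.

\bibitem{S86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

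\bibitem{T55}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics}, 5(2):285--309, 1955.

\end{thebibliography}
\end{document}
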